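\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
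\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Perrin-Riou's conjecture without Iwasawa theory]{Beilinson--Kato classes, modular symbols, Heegner points and Perrin-Riou's non-vanishing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Euler systems, modular symbols, Heegner points}

\begin{abstract}
The goal of this note is to show by classical means that the $p$-adic Beilinson--Kato class of an elliptic curve of analytic rank at most one is locally non-torsion, when $p>3$ and the mod $p$ representation is surjective. B\"uy\"ukboduk deduced this from the Iwasawa main conjectures, under conditions on the reduction at $p$. Our proof treats all reduction types at once, and uses no Iwasawa theory, $p$-adic $L$-functions or $p$-adic families. The non-vanishing comes from the Tate--Lichtenbaum pairing over a finite field.
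\end{abstract}

\maketitle

\section{Summary and Background}

This note has one aim, which is to give a simpler proof of the main theorem of \cite{Buy}. Let $E/\QQ$ be an elliptic curve of conductor $N$, put $\ran=\ord_{s=1}L(E,s)$, and let $T$ be its Tate module at a prime $p>3$. Kato's Euler system \cite{Kato} consists of classes $c_F^{\BK}\in H^1(F,T)$ indexed by abelian number fields $F$. The following prediction about its bottom class goes back to \cite[\S3.3]{PR93}.

\begin{conj}[Perrin-Riou]\label{conj:PR}
The localization $\res_p(c_\QQ^{\BK})\in H^1(\QQ_p,T)$ has infinite order exactly when $\ran\le1$.
\end{conj}

We prove the implication that starts from the $L$-function.

\begin{thm}\label{thm:main}
Assume that $\overline\rho_E\colon G_\QQ\to\mathrm{Aut}(E[p])$ is surjective. If $\ran\le 1$, then $\res_p(c_\QQ^{\BK})$ has infinite order.
\end{thm}

This contains \cite[Theorem 1.2]{Buy}, where one assumes in addition that (a) $p$ is good ordinary, or (b) $p$ is good supersingular and $N$ is square-free, or (c) $p$ is multiplicative and $\overline\rho_E$ ramifies at a prime exactly dividing $N$.

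The proof studies a single sum of modular symbols,
\[
\delta=-\sum_{a=1}^{\ell-1}[a/\ell]\,\log_\ell(a),
\]
where $\ell\equiv1 \pmod {p^n}$ is an auxiliary prime and $\log_\ell$ is a discrete logarithm of order $p^n$. If $c^{\BK}_\QQ=0$, global reciprocity bounds the order of $\delta$ independently of $n$ (Section~\ref{sec:PR}). If $\ran=1$, a congruence between two $q$-expansions shows that this order is at least $p^{n-C}$ (Section~\ref{sec:Heegner}).

Besides modularity, the deep inputs are Kato's Euler system with its explicit reciprocity law, and the theorem of Gross--Zagier and Kolyvagin. From the proof of the latter we also take a non-vanishing quadratic twist and the formula for the intersection numbers of Heegner divisors. The argument of \cite{Buy} depends on all of these as well.

\begin{rem}
The deduction in \cite{Buy} is brief, but it rests on the Eisenstein congruence divisibility in the main conjecture, for which each of (a), (b), (c) requires its own theorem (Skinner--Urban, Wan, Skinner; see also \cite{BSTW}). Other proofs pass through Perrin-Riou's finer conjecture, which expresses the logarithm of $c_\QQ^{\BK}$ in terms of a Heegner point. At supersingular primes one can use Kobayashi's $p$-adic Gross--Zagier formula \cite{Kob}; for its critical slope analogue at ordinary primes see \cite{BPS}. Venerucci \cite{Ven} handles split multiplicative primes with Hida families. Bertolini--Darmon--Venerucci \cite{BDV} treat odd semistable primes, and Burungale--Skinner--Tian--Wan \cite{BSTW} give another proof at good primes. These two works use Beilinson--Flach elements in families, their two reciprocity laws, and the $p$-adic Waldspurger formula. We use none of these tools. We do not address the finer conjecture or the other implication in Conjecture~\ref{conj:PR}.
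\end{rem}

\begin{rem}
The closest work is in OpenAI's manuscripts \cite{OA1,OA2} on the Birch and Swinnerton-Dyer formula. They announce an exact rank one identity for Kato's class, without an ordinarity hypothesis, by way of a tame height calculation. We therefore claim no priority for the use of tame heights in this problem, or for dropping the conditions at $p$. Our comparison is based on the outlines that open those manuscripts, and individual steps may overlap with ours.

Those works need exact valuations, and use determinants of Selmer complexes and ultrafilter limits over the auxiliary primes. Our point is that non-vanishing needs much less. One sufficiently large auxiliary prime is enough. We need no cohomological height, no canonical splitting and no period relation. Moreover, we make $\#E(\FF_\ell)$ divisible by a fixed power of $p$. This gives the tame height a denominator, which is detected on $E(\FF_\ell)$ alone.
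\end{rem}

\begin{rem}
Several devices below are borrowed. Sums such as $\delta$ were studied by Mazur--Tate \cite{MT} and Kurihara \cite{Kur}, and the function $h$ of \S\ref{subsec:geom} is a rough substitute for the Mazur--Tate pairing. Proposition~\ref{prop:upper} is a crude tame form of the derivative formulae of \cite[\S2.2]{PR93} and \cite{Rub94}; compare \cite{BKS}. The comparison of two $q$-expansions is the method of \cite{GZ}, and Lemma~\ref{lem:rays} is modelled on its $p$-adic version in \cite{PR87}. Avoiding self-intersections by a restriction on the index $m$ is also a known device; see for instance \cite{Dis}.
\end{rem}

\subsection{Notation}
Fix embeddings of $\overline\QQ$ in $\CC$ and $\overline\QQ_p$, and put $W=\QQ/\ZZ_{(p)}=\QQ_p/\ZZ_p$. Let $f$ be the newform of $E$, let $J$ be the Jacobian of $X=X_0(N)$, and fix a modular parametrization $\varphi\colon X\to E$ with $\varphi(\infty)=0$. We write $a_m(g)$ for Fourier coefficients, $\tau(\psi)$ for Gauss sums, $\one$ for the trivial character and $\ln$ for the real logarithm. Slash operators are normalized so that positive scalars act trivially. The hypothesis on $\overline\rho_E$ is in force throughout.

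\tableofcontents

\section{Perrin-Riou's conjecture and modular symbols}\label{sec:PR}

\subsection{Preliminaries}\label{subsec:prelim}
If $\ran=0$, Kato's explicit reciprocity law shows that the dual exponential of $\res_p(c_\QQ^{\BK})$ is non-zero, and Theorem~\ref{thm:main} follows. \emph{From now on we assume that $\ran=1$.}

By \cite{FH} there is an imaginary quadratic field $K$ in which all primes dividing $2Np$ split and whose character $\eps$ satisfies $L(E,\eps,1)\ne0$. Its discriminant $-\Delta$ is odd and square-free, and its units are $\pm1$. Let $Z$ be the sum of the $h_K$ conjugates over $K$ of a Heegner point of discriminant $-\Delta$ on $X$, and consider the $K$-rational divisors
\[
\bc=Z-h_K(\infty),\qquad \bd=Z-h_K(0).
\]
By \cite{GZ,Kol}, the point $\varphi_*\bc$ has infinite order, both $E(\QQ)$ and $E(K)$ have rank one, and the Tate--Shafarevich group of $E/\QQ$ is finite. Let $P$ generate $E(\QQ)$ modulo torsion. Since $p$ is odd and $E(K)[p]=0$, we have $E(K)\otimes\ZZ_p=\ZZ_pP$. The class of $(0)-(\infty)$ is torsion, so
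\begin{equation}\label{eq:index}
\varphi_*\bc=\varphi_*\bd=I\cdot P\quad\text{in }E(K)\otimes\ZZ_p,\qquad 0\neq I\in\ZZ_p .
\end{equation}

\begin{define}
Fix an integer $k\ge1$. A pair $(n,\ell)$, with $n>k$ and $\ell\nmid Np\Delta$ prime, is \emph{admissible} if $\ell$ splits in $K$, if $\ell\equiv1\pmod{p^n}$, and if $E(\FF_\ell)\otimes\ZZ_p$ is cyclic of order $p^k$ and generated by $P$.
\end{define}

\begin{lem}\label{lem:primes}
Every $n>k$ occurs in an admissible pair.
\end{lem}

\begin{proof}
As $p>3$, the field $L=\QQ(E[p^n])$ has Galois group $\mathrm{GL}_2(\ZZ/p^n)$ \cite[IV, \S3.4]{Serre}. Let $\xi\colon G_\QQ\to E[p]$ be a Kummer cocycle of $P$; its class is non-zero. The central element $-1$ shows that $H^1(L/\QQ,E[p])=0$. Thus $\xi|_{G_L}$ is non-zero, and it is onto because $E[p]$ is irreducible.

Choose $\sigma\in G_\QQ$ acting on $E[p^n]$ by $\mat{1}{1}{p^k}{1+p^k}$. This matrix has determinant $1$, and $E[p^n]/(\sigma-1)\cong\ZZ/p^k$. Multiplying $\sigma$ by an element of $G_L$, we arrange that $\xi(\sigma)\notin(\sigma-1)E[p]$. We may also take $\sigma$ trivial on $K$, since $L(\frac1pP)$ is unramified at the primes dividing $\Delta$. By Chebotarev's theorem, some $\ell\nmid Np\Delta$ has Frobenius $\sigma$ on $KL(\frac1pP)$. The Kummer isomorphisms $E(\FF_\ell)/p^j\cong E[p^j]/(\sigma-1)$ for $j=n$ and $j=1$ show that $(n,\ell)$ is admissible.
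\end{proof}

In what follows $(n,\ell)$ is admissible, and a \emph{constant} is a quantity independent of $(n,\ell)$. Only large $n$ will matter. As $\ell>p^n$, we may assume that $\ell$ is prime to any given non-zero constant integer.

Let $F$ be the subfield of $\QQ(\zeta_\ell)$ of degree $p^n$, let $G$ be its Galois group, and let $\sigma_a\in G$ be induced by $\zeta_\ell\mapsto\zeta_\ell^a$. Characters $\chi$ of $G$ are viewed as even Dirichlet characters. Fix a homomorphism $\log_\ell\colon\FF_\ell^\times\to W$ with image of order $p^n$. We regard it also as a function on $G$, and on $\QQ^\times$ by setting $\log_\ell(\ell)=0$.

By the Manin--Drinfeld theorem there is a rational multiple $\Omega$ of the real period of $E$ such that $[r]:=\frac{2\pi}{\Omega}\,\mathrm{Re}\int_0^\infty f(r+iy)\,dy$ is an integer for all $r\in\QQ$. Put $\theta=\sum_{a=1}^{\ell-1}[a/\ell]\,\sigma_a^{-1}\in\ZZ[G]$, and define $\Omega'$ and $\theta'$ in the same way from $f\otimes\eps$. Birch's formula reads
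\begin{equation}\label{eq:birch}
\chi(\theta)=\tau(\bar\chi)\frac{L(E,\chi,1)}{\Omega},\qquad
\chi(\theta')=\tau(\bar\chi)\frac{L(E,\eps\chi,1)}{\Omega'}\qquad(\chi\ne\one),
\end{equation}
whereas $\one(\theta)=(a_\ell(f)-2)L(E,1)/\Omega=0$.

Let $\partial\colon\ZZ_p[G]\to W$ be the linear extension of $\log_\ell$, so that $\delta=\partial\theta$. We have $\partial(xy)=\one(x)\partial y+\one(y)\partial x$. Also $\partial$ kills $N_G=\sum_{\sigma\in G}\sigma$, because $\#G$ is odd. An element killed by all $\chi\neq\one$ is a multiple of $N_G$, so for $x,y\in\ZZ_p[G]$,
\begin{equation}\label{eq:leibniz}
\chi(x)=\chi(y\theta)\ \text{ for all }\chi\ne\one\quad\Longrightarrow\quad\partial x=\one(y)\,\delta .
\end{equation}

The following lower bound will be proved in Section~\ref{sec:Heegner}.

\begin{thm}\label{thm:lower}
If $k$ is large enough, there is a constant $C$ such that $\delta$ has order at least $p^{n-C}$.
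\end{thm}

\subsection{Beilinson--Kato classes and global reciprocity}
Write $F_p=F\otimes\QQ_p$. Let $\log_E$ and $\exp^*$ be the logarithm and the dual exponential attached to a N\'eron differential. The local Tate pairing $H^1(F_p,T)\times E(F_p)\to\ZZ_p$ is then
\begin{equation}\label{eq:tate}
\langle z,x\rangle=\Tr_{F_p/\QQ_p}\bigl(\exp^*(z)\log_E(x)\bigr).
\end{equation}
We use only the following properties of the Euler system; see \cite[Theorems 6.6 and 9.7, Example 13.3]{Kato} and \cite[\S7]{Rub98}.

\begin{thm}[Kato]\label{thm:kato}
The class $c_F^{\BK}$ is unramified outside $Np\ell$, and its corestriction to $\QQ$ lies in $\ZZ_p\,c_\QQ^{\BK}$. After the Euler system is scaled by a non-zero constant integer,
\[
\sum_{\sigma\in G}\chi(\sigma)\exp^*(\sigma c_F^{\BK})=\chi(u)\frac{L(E,\chi,1)}{\Omega}\qquad(\chi\ne\one),
\]
where $u\in\ZZ[G]$ is the image of a fixed element of $\ZZ[\QQ^\times]$ and $\one(u)\ne0$.
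\end{thm}

The element $u$ accounts for the Euler factors at $Np$ and, depending on the normalization, for Kato's auxiliary factors.

\begin{prop}\label{prop:upper}
If $c_\QQ^{\BK}=0$, then $\delta$ is killed by a constant power of $p$.
\end{prop}

\begin{proof}
Put $z=c_F^{\BK}$. Let $x\in\widehat E(p\mathcal O_F\otimes\ZZ_p)$ be the point of the formal group with $\log_E(x)=p\,\Tr_{\QQ(\zeta_\ell)/F}(\zeta_\ell)$. Its trace $x_0\in\widehat E(p\ZZ_p)$ has logarithm $-p$, so $x_0$ is constant. By \eqref{eq:birch}, \eqref{eq:tate} and Theorem~\ref{thm:kato}, the element $\Theta=\sum_\sigma\langle\sigma z,x\rangle\sigma\in\ZZ_p[G]$ satisfies
\[
\chi(\Theta)=p\,\tau(\bar\chi)\sum_\sigma\chi(\sigma)\exp^*(\sigma z)=\chi(pu\theta)\qquad(\chi\neq\one).
\]
Hence $\partial\Theta=p\,\one(u)\,\delta$ by \eqref{eq:leibniz}, and it suffices to bound the order of $\partial\Theta$.

Let $\gamma\in G$ have $\log_\ell\gamma=p^{-n}$, and let $D=\sum_{j=0}^{p^n-1}j\gamma^j$ be Kolyvagin's operator. Then $(\gamma-1)D=p^n-N_G$, and $N_Gz=0$ by hypothesis. So the image of $Dz$ in $H^1(F,E[p^n])$ is $G$-invariant. Since $E(\QQ)[p]=0$ and $G$ is a $p$-group, $E(F)[p]=0$. The image of $Dz$ is therefore the restriction of a class $w\in H^1(\QQ,E[p^n])$, unramified outside $Np\ell$. Writing $\langle\,,\rangle_v$ for the $W$-valued local pairings over $\QQ_v$, the projection formula gives
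\[
\partial\Theta=p^{-n}\langle Dz,x\rangle=\langle w,x_0\rangle_p .
\]
Now use the reciprocity law $\sum_v\langle w,P\rangle_v=0$. The terms with $v\nmid Np\ell$ vanish. For $v\mid N\ell$ with $v\ne p$, the $p$-adic completion of $E(\QQ_v)$ is finite of constant order; for $v=\ell$ this order is $p^k$. So a constant power of $p$ kills $\langle w,P\rangle_p$. Finally, the $p$-adic completion of $E(\QQ_p)$ has rank one and $P$ has infinite order in it. A constant power of $p$ thus carries $x_0$ into $\ZZ_pP$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\res_p(c_\QQ^{\BK})$ is torsion, and put $V=T\otimes\QQ_p$. As $H^1(\QQ_v,V)=0$ for $v\ne p$, the image of $c_\QQ^{\BK}$ in $H^1(\QQ,V)$ lies in the Selmer group. That group is $\QQ_pP$, since the Tate--Shafarevich group is finite, and $\res_p$ is injective on it. So $c_\QQ^{\BK}$ is torsion, and it is zero because $E(\QQ)[p]=0$. Fix $k$ as in Theorem~\ref{thm:lower}. For large $n$, the pair provided by Lemma~\ref{lem:primes} cannot satisfy both that theorem and Proposition~\ref{prop:upper}.
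\end{proof}

\section{Heegner points, Eisenstein series and modular symbols}\label{sec:Heegner}

This section proves Theorem~\ref{thm:lower}. We build one modular form from Eisenstein series and another from Heegner points, and compare their coefficients in $W$.

\subsection{The set up}
Put $M=N\Delta$ and $U=U_\ell$, and let
\[
\cM=\{m\ge1:\ (m,N)=1,\ \eps(m)=-1\}.
\]
Since $\ell\cM\subset\cM$, the operator $U$ acts on sequences indexed by $\cM$, by $(U\alpha)_m=\alpha_{\ell m}$.

For a factorization $\Delta=QR$, let $\eps_Q$ and $\eps_R$ be the Jacobi symbols modulo $Q$ and $R$, so that $\eps=\eps_Q\eps_R$. Set
\[
r_Q(m)=\sum_{ab=m}\eps_Q(a)\eps_R(b),\qquad \rho_Q(m)=\prod_{ab=m}(Ra/b)^{\eps_Q(a)\eps_R(b)} .
\]
For $m\in\cM$ define the positive rational number
\begin{equation}\label{eq:Am}
A_m=\prod_{QR=\Delta}\ \prod_{\substack{m_1,m_2\ge1\\ m_1+Nm_2=mQ}}\rho_Q(m_2)^{\eps_Q(-N)\,r_Q(m_1)} .
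\end{equation}
Put $\alpha_m=\log_\ell A_m$. Define $\beta_m\in W$ in the same way, keeping only the factors with $\ell\nmid m_2$.

\begin{lem}\label{lem:rays}
We have $(U-1)^3\alpha=U^2(U+1)\beta$.
\end{lem}

\begin{proof}
Fix $Q$, and fix $m_0\in\cM$ prime to $\ell$. We view the contributions of $Q$ to $\alpha$ and $\beta$ at $\ell^\nu m_0$ as functions of $\nu\ge0$. Since $\eps_Q(\ell)=\eps_R(\ell)$, we have $r_Q(\ell^jm)=\eps_Q(\ell)^j(j+1)r_Q(m)$ for $\ell\nmid m$. The same holds for $\log_\ell\rho_Q$, because $\log_\ell\ell=0$.

Sort the pairs in \eqref{eq:Am} into rays $\{(\ell^jm_1,\ell^jm_2)\}_{j\ge0}$, where $\ell\nmid\gcd(m_1,m_2)$ and $m_1+Nm_2=\ell^{\nu_0}m_0Q$. The $j$-th member of a ray contributes
\[
(j+1+\ord_\ell m_1)(j+1+\ord_\ell m_2)\,\omega
\]
to $\alpha$ at $\nu=\nu_0+j$, with $\omega\in W$ independent of $j$. Only the member $j=0$ can contribute to $\beta$.

If $\nu_0=0$, the contribution to $\alpha$ is a quadratic polynomial in $\nu$, and the ray adds nothing to either side. If $\nu_0>0$, then $\ell\nmid m_1m_2$. The ray then contributes $\omega$ to $\beta$ at $\nu_0$, and $\max(\nu-\nu_0+1,0)^2\omega$ to $\alpha$. The third difference of the latter is $\omega$ for $\nu\in\{\nu_0-3,\nu_0-2\}$ and zero otherwise, as required.
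\end{proof}

We next show that the indices in $\cM$ suffice to isolate $f$.

\begin{lem}\label{lem:t}
There are an integer $\kappa\ne0$ and a finite sum $t=\sum_{m\in\cM}t_mT_m$, with $t_m\in\ZZ$, which acts on $M_2(\Gamma_0(N))$ as $\kappa\deg\varphi$ times the projector onto $\CC f$. In particular $t=\kappa\,\varphi^*\varphi_*$ on $J$.
\end{lem}

\begin{proof}
The abstract Hecke algebra over $\QQ$ with basis $\{T_m\}_{(m,M)=1}$ acts semisimply on $M_2(\Gamma_0(N))$, through finitely many characters $\lambda$. Each has a twist $\eps\lambda\colon T_m\mapsto\eps(m)\lambda(T_m)$. The character $\lambda_f$ is rational and has multiplicity one. It is not any of the $\eps\lambda$, since $f\otimes\eps$ is new of level $N\Delta^2$. So some element $t'$ has $\lambda_f(t')=1$ and is killed by all the other $\lambda$ and by all the $\eps\lambda$. On the part of $t'$ supported on $\cM$, a character $\lambda$ takes the value $\frac12(\lambda(t')-\eps\lambda(t'))$. Take for $t$ a suitable multiple of this part.
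\end{proof}

For $g\in M_2(\Gamma_0(N\ell))$, with trace $\Tr\,g$ to level $N$, put
\begin{equation}\label{eq:Lambda}
\Lambda(g)=\sum_mt_m\,a_m(\Tr\,g)=a_1(t\,\Tr\,g)=C_1\int_{\Gamma_0(N\ell)\backslash\mathfrak H}g\bar f\,dx\,dy ,
\end{equation}
where $C_1$ is a constant.

\begin{lem}\label{lem:Lambda}
\textup{(i)} If $a_m(g)\in\ZZ_{(p)}$ for all $m\in\cM$, then $\Lambda(g)\in\ZZ_{(p)}$.

\textup{(ii)} If $g$ has level $N$, then $\Lambda\bigl(U^j(U^2-a_\ell(f)U+\ell)g\bigr)=0$ for all $j\ge0$.
\end{lem}

\begin{proof}
(i) We have $\Tr\,g=g+U(g|w_\ell)$, where $w_\ell$ is the Atkin--Lehner involution. The operator $\Pi g=\sum_{m\in\cM}a_m(g)q^m$ is half the difference of the twists by $\one$ and by $\eps$, both taken modulo $M$. It maps into $M_2(\Gamma_0(M^2\ell))$, and it commutes with $w_\ell$ because $\eps(\ell)=1$. For any level exactly divisible by $\ell\neq p$, the involution $w_\ell$ preserves the forms with $q$-expansion in $\ZZ_{(p)}[[q]]$ \cite[Theorem A.1]{Con}. So $\Pi(g|w_\ell)=(\Pi g)|w_\ell$ has coefficients in $\ZZ_{(p)}$. Hence $a_m(\Tr\,g)=a_m(g)+a_{\ell m}(g|w_\ell)\in\ZZ_{(p)}$ for $m\in\cM$.

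(ii) At level $N$ we have $(U^2-a_\ell(f)U+\ell)g=U(T_\ell-a_\ell(f))g$. The operator $t$ kills $(T_\ell-a_\ell(f))g$. It commutes with $U$ and $\Tr$, since $\ell$ is prime to the indices occurring in $t$.
\end{proof}

\subsection{Eisenstein series and the Rankin--Selberg method}

\begin{prop}\label{prop:an}
There are a constant integer $C_0\ne0$ and a form $B\in M_2(\Gamma_0(N\ell^2))$ with rational coefficients such that, in $W$,
\[
a_m(B)=\beta_m\quad(m\in\cM),\qquad C_0\,\Lambda(U^\nu B)\in\ZZ\delta\quad(\nu\ge2).
\]
\end{prop}

\begin{proof}
Let $\chi\ne\one$ be a character of $G$, and let $\psi\in\{\one,\chi\}$ have conductor $L\in\{1,\ell\}$. We use Hecke's Eisenstein series of weight one, level $\Delta L^2$ and character $\eps$ \cite[\S7.2]{Miy}:
\[
\cG^Q_\psi(z)=\sum_{(c,d)\ne(0,0)}\frac{\eps_Q(c)\eps_R(d)\psi(cd)}{RLcz+d}=\frac{-4\pi i\,\tau(\eps_R\psi)}{RL}\,\cE_\psi^Q(z).
\]
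Such sums are defined by inserting $|RLcz+d|^{-2s}$ and continuing to $s=0$. The $q$-expansions are
\[
\cE^Q_\one=\sum_{m\ge0}r_Q(m)q^m\quad\bigl(r_Q(0)\in\tfrac12\ZZ\bigr),\qquad
\cE^Q_\chi=\sum_{a,b\ge1}\eps_Q(a)\eps_R(b)\chi(a)\bar\chi(b)q^{ab}.
\]
Put $\Psi_\chi(z)=\chi(\Delta)\,\cE^1_\one(z)\,\cE^1_\chi(Nz)\in M_2(\Gamma_0(M\ell^2))$, and let $\Phi_\chi$ be its trace to level $N\ell^2$.

\medskip\noindent\emph{Step 1: the $q$-expansion of $\Phi_\chi$.}
As $\Delta$ is square-free, $\Phi_\chi=\sum_{Q\mid\Delta}U_Q(\Psi_\chi|w_Q)$, where $w_Q=\mat{Qx}{y}{M\ell^2}{Q}$ and $Qx-NR\ell^2y=1$. For $N_0\in\{1,N\}$ we have $(N_0\Delta Lc,\,d)\,w_Q=Q\,(N_0RLc',\,d')$, with
\[
c'=Qxc+\frac{N\ell^2}{N_0L}\,d,\qquad d'=N_0RLyc+d .
\]
This substitution has determinant $1$. It satisfies $c'\equiv c\pmod L$, $d'\equiv d\pmod{RL}$ and $\eps_Q(c')=\eps_Q(NN_0Ld)$. Therefore
\[
\cG^1_\psi(N_0z)|w_Q=Q^{-1/2}\eps_Q(NN_0L)\,\cG^Q_\psi(N_0z).
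\]
Since $\tau(\eps\psi)=\eps_Q(RL)\,\eps_R(Q)\psi(Q)\,\tau(\eps_Q)\tau(\eps_R\psi)$, this says that
\[
\cE^1_\psi(N_0z)|w_Q=\gamma_Q\,\eps_Q(NN_0)\bar\psi(Q)\,\cE^Q_\psi(N_0z),\qquad
\gamma_Q=\frac{\eps_Q(R)\eps_R(Q)\sqrt Q}{\tau(\eps_Q)} .
\]
Multiply the cases $(\psi,N_0)=(\one,1)$ and $(\chi,N)$, and use $\gamma_Q^2=\eps_Q(-1)$. We obtain
\begin{equation}\label{eq:coeff}
a_m(\Phi_\chi)=\sum_{QR=\Delta}\eps_Q(-N)\sum_{\substack{m_1+Nm_2=mQ\\ m_1\geq0,\ \ell\nmid m_2}}r_Q(m_1)\sum_{ab=m_2}\eps_Q(a)\eps_R(b)\,\chi(Ra/b).
\end{equation}
For $m\in\cM$ the value $m_1=0$ does not occur, since $N\nmid mQ$.

\medskip\noindent\emph{Step 2: the value of $\Lambda(U^\nu\Phi_\chi)$ for $\nu\ge2$.}
Let $(\,,)$ be the $\mathrm{GL}_2^+(\QQ)$-invariant Petersson product, scaled so that at level $M\ell^\nu$ it is the integral over $\Gamma_0(M\ell^\nu)\backslash\mathfrak H$. Put $f_\nu=f|\mat{\ell^\nu}{0}{0}{1}$. The trace at $\Delta$ commutes with $U$ and is adjoint to inclusion, and $U^\nu=\sum_{j\bmod \ell^\nu}\mat{1}{j}{0}{\ell^\nu}$. So \eqref{eq:Lambda} gives
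\begin{equation}\label{eq:adjoint}
\Lambda(U^\nu\Phi_\chi)=C_1\ell^{1-\nu}(U^\nu\Psi_\chi,f)=C_1\ell\,(\Psi_\chi,f_\nu).
\end{equation}
Set $\cG(z)=\sum_{c,d}\eps\chi^2(d)\,(M\ell^\nu cz+d)^{-1}$ and $g_x=\mat{1}{0}{M\ell x}{1}$. Sorting the terms of $\cG^1_\chi$ by $x=c/d \bmod\ell^{\nu-1}$ shows that $\cG^1_\chi(Nz)=\sum_x\chi(x)\,\cG|g_x$, where $x$ runs over $(\ZZ/\ell^{\nu-1})^\times$. Each $g_x$ fixes $\cE^1_\one$, and $\tau(\eps\chi)\tau(\bar\chi)=i\sqrt\Delta\,\chi(\Delta)\ell$. Hence
\begin{equation}\label{eq:move}
(\Psi_\chi,f_\nu)=\frac{\sqrt\Delta}{4\pi}\,\tau(\bar\chi)\Bigl(\cE^1_\one\cG,\ \sum_x\bar\chi(x)f_\nu|g_x^{-1}\Bigr).
\end{equation}
If $Mxy\equiv-1\pmod{\ell^{\nu-1}}$, then $\mat{\ell^\nu}{0}{0}{1}g_x^{-1}\in\Gamma_0(M)\mat{\ell}{y}{0}{\ell^{\nu-1}}$. The sum over $x$ in \eqref{eq:move} is thus
\begin{equation}\label{eq:twist}
\ell^{2-\nu}\sum_{y\bmod\ell^{\nu-1}}\chi(My)\,f\Bigl(\frac{\ell z+y}{\ell^{\nu-1}}\Bigr)=\chi(M)\,\tau(\chi)\,a_{\ell^{\nu-2}}(f)\cdot f\otimes\bar\chi .
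\end{equation}

It remains to pair $\cE^1_\one\cG$ with the newform $f\otimes\bar\chi$ of level $N\ell^2$. For $1<N_1\mid N$, the terms of $\cG$ with $N_1\mid d$ contribute a form of level $M\ell^\nu/N_1$, which is orthogonal to $f\otimes\bar\chi$. By M\"obius inversion we may therefore restrict $\cG$ to $(d,N)=1$. The usual unfolding then identifies $(\cE^1_\one\cG,f\otimes\bar\chi)$ with the value at $s=0$ of
\[
\frac{2\,\Gamma(s+1)}{(4\pi)^{s+1}}\,L^{(N)}(\eps\chi^2,2s+1)\sum_{m\ge1}\frac{a_m(f)\chi(m)r_1(m)}{m^{s+1}} ,
\]
where $L^{(N)}$ omits the Euler factors at $N$. Comparing Euler products, this value is $L(E,\chi,1)L(E,\eps\chi,1)/2\pi$. Together with \eqref{eq:adjoint}--\eqref{eq:twist} and \eqref{eq:birch}, this yields
\begin{equation}\label{eq:RS}
\Lambda(U^\nu\Phi_\chi)=C_2\,\chi(y_\nu\theta),\qquad y_\nu=\ell\,a_{\ell^{\nu-2}}(f)\,\sigma_M^{-1}\theta'\in\ZZ[G],
\end{equation}
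with the constant $C_2=C_1\sqrt\Delta\,\Omega\Omega'/8\pi^2$.

\medskip\noindent\emph{Step 3: differentiation.}
Collect the terms of \eqref{eq:coeff} according to the class of $Ra/b$ in $G$. This writes $\Phi_\chi=\sum_\sigma\chi(\sigma)S_\sigma$, with $S_\sigma\in\ZZ[\frac12][[q]]$ independent of $\chi$. By Fourier inversion, $S_\sigma-S_1$ is a linear combination of the $\Phi_\chi$ with $\chi\ne\one$, so it is a modular form. Lift each $\log_\ell\sigma$ to a rational number $l_\sigma$, and put
\[
B=\sum_\sigma l_\sigma\,(S_\sigma-S_1),\qquad Y_\nu=\sum_\sigma\Lambda\bigl(U^\nu(S_\sigma-S_1)\bigr)\,\sigma .
\]
Since $\partial N_G=0$, we have $a_m(B)=\beta_m$ in $W$ for $m\in\cM$. By Lemma~\ref{lem:Lambda}(i), $Y_\nu$ lies in $\ZZ_{(p)}[G]$, and $\Lambda(U^\nu B)=\partial Y_\nu$ in $W$.

By \eqref{eq:RS}, $Y_\nu-C_2\,y_\nu\theta\in\CC N_G$. Applying a fixed $\QQ$-linear projection $\CC\to\QQ$ to the coefficients, we may replace $C_2$ in this relation by a rational constant. Let $C_0$ be its denominator. Then \eqref{eq:leibniz} gives $C_0\,\partial Y_\nu\in\ZZ\delta$.
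\end{proof}

\subsection{Heegner points and the Tate--Lichtenbaum pairing}\label{subsec:geom}
For a finite place $v$ of $K$, let $\langle\bc,\bb\rangle_v$ be N\'eron's local symbol. It is defined and additive for $K$-rational divisors $\bb$ of degree zero disjoint from $\bc$, and $\langle\bc,\mathrm{div}\,g\rangle_v=\ln|g(\bc)|_v$. It equals $-\ln\mathbf Nv$ times an intersection number on a regular model. The denominator of that number comes only from a fixed vertical correction to $\bc$, at the places dividing $N$. So there is a constant integer $e\ge1$ such that
\begin{equation}\label{eq:A}
A(\bb):=\exp\Bigl(-e\sum_{v\nmid\infty}\langle\bc,\bb\rangle_v\Bigr)\in\QQ^\times,\qquad A(\mathrm{div}\,g)=\mathrm{N}_{K/\QQ}\bigl(g(\bc)\bigr)^e .
\end{equation}

\begin{thm}[Gross--Zagier]\label{thm:GZ}
For $m\in\cM$, the divisors $\bc$ and $T_m\bd$ are disjoint and $A(T_m\bd)=A_m^e$.
\end{thm}

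\begin{proof}
We only have to translate notation. Let $r_\cA(m)$ count the integral ideals of norm $m$ in the ideal class $\cA$. It vanishes for $m\in\cM$, so the divisors are disjoint. Summed over $\cA$, the formula of \cite[Ch.~III, \S9 and Ch.~V, \S1]{GZ} states that
\[
\sum_{v\nmid\infty}\langle\bc,T_m\bd\rangle_v=-\sum_\cA\ \sum_{0<j<m\Delta/N}r_\cA(m\Delta-jN)\sum_{d\mid j}\eps_\cA(j,d)\ln\frac{j}{d^2}.
\]
Here $\eps_\cA(j,d)=\eps_Q(d)\,\eps_R(-Nj/d)\,\chi_{Q,R}(\cA)$, where $R=\gcd(d,\Delta)$ and $\chi_{Q,R}$ is the genus character of $\Delta=QR$. Write $d=Ra$, $j=Rab$ and $m\Delta-jN=Rm_1$. By genus theory,
\[
\sum_\cA\chi_{Q,R}(\cA)\,r_\cA(Rm_1)=r_Q(Rm_1)=\eps_Q(R)\,r_Q(m_1).
\]
As $\eps_R(-N)=-\eps_Q(-N)$ and $j/d^2=b/(Ra)$, the right side of the formula is $-\ln A_m$.
\end{proof}

Let $Y$ be a smooth projective geometrically connected curve over $\FF_\ell$. Since $p^k\mid\ell-1$, the Tate--Lichtenbaum pairing
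\[
\mathrm{Pic}^0(Y)[p^k]\times\mathrm{Pic}^0(Y)/p^k\longrightarrow\FF_\ell^\times/(\FF_\ell^\times)^{p^k},\qquad \{D_1,D_2\}=g(D_2)\ \text{ if }\ p^kD_1=\mathrm{div}\,g,
\]
is well defined and perfect \cite{FR}. The definition gives $\{\varphi^*D_1,D_2\}=\{D_1,\varphi_*D_2\}$ for the reduction of $\varphi$.

\begin{prop}\label{prop:geom}
Suppose that $p^k\nmid e\kappa I^2$. There is a form $H\in S_2(\Gamma_0(N))$ with rational coefficients such that:

\textup{(i)} the $W$-valued sequence $(a_m(H)-e\alpha_m)_{m\in\cM}$ is killed by $(U-1)(U-\ell)$;

\textup{(ii)} $p^n\Lambda(H)\ne0$ in $W$.
\end{prop}

\begin{proof}
Let $\fl$ run over the two primes of $K$ above $\ell$, and let a subscript $\fl$ denote reduction to $X_{/\FF_\ell}$. Let $\cD$ be the group of $K$-rational divisors of degree zero whose support does not meet that of $\bc$ modulo either $\fl$.

We claim that $T_m\bd\in\cD$ for $m\in\cM$. The cusps $0$ and $\infty$ stay distinct modulo $\fl$, and CM points do not reduce to cusps. Any other meeting point would give an isogeny of degree $m$ between the reductions of two curves with CM by $\mathcal O_K$. Since $\ell$ splits, these curves are the canonical lifts of their ordinary reductions, so the isogeny lifts. Then $m$ is the norm of an ideal, contrary to $\eps(m)=-1$.

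\medskip\noindent\emph{Construction of $H$.}
Consider the homomorphism $\mathrm{div}\,g\mapsto\log_\ell g(\bc_\fl)$ on the principal divisors of $X_{/\FF_\ell}$ disjoint from $\bc_\fl$. As $W$ is divisible, it extends to a homomorphism $\eta_\fl$ on all divisors disjoint from $\bc_\fl$. Choose any extension, and put
\[
h(\bb)=\log_\ell A(\bb)-e\sum_\fl\eta_\fl(\bb_\fl)\qquad(\bb\in\cD).
\]
Suppose that $\bb=\mathrm{div}\,g$. For each $\fl$, scale $g$ so that it has neither a zero nor a pole along the fibre at $\fl$; this does not change $g(\bc)$. Then $\bb_\fl=\mathrm{div}\,g_\fl$, and $g(\bc)$ is an $\fl$-unit with reduction $g_\fl(\bc_\fl)$. So $h(\bb)=0$ by \eqref{eq:A}.

Thus $h$ descends to a subgroup of $J(K)$, and we extend it to $J(K)$. The Hecke algebra $\TT\subset\mathrm{End}(J)$ is free over $\ZZ$, so the map $\TT\to W$, $x\mapsto h(x\bd)$, lifts to a homomorphism $\TT\to\QQ$. By the duality between $\TT$ and cusp forms, there is a rational cusp form $H$ with $a_m(H)=h(T_m\bd)$ in $W$ for all $m$.

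\medskip\noindent\emph{Proof of \textup{(i)}.}
By Theorem~\ref{thm:GZ}, $a_m(H)-e\alpha_m=-e\sum_\fl\eta_\fl((T_m\bd)_\fl)$ for $m\in\cM$. By the Eichler--Shimura relation, $T_\ell$ reduces to $\mathrm{Fr}_*+\mathrm{Fr}^*$, which multiplies every $\FF_\ell$-rational divisor by $1+\ell$. The identity $T_{\ell^2m}=T_\ell T_{\ell m}-\ell\, T_m$ now shows that $U^2-(1+\ell)U+\ell$ kills the sequence of divisors $(T_m\bd)_\fl$.

\medskip\noindent\emph{Proof of \textup{(ii)}.}
Put $\bb=\sum t_mT_m\bd\in\cD$, so that $\Lambda(H)=(\ell+1)h(\bb)$ in $W$. Write $\#E(\FF_\ell)=p^kN'$. The class of $\bb$ is $\kappa\,\varphi^*\varphi_*\bd$, so $p^kN'\bb_\fl=\mathrm{div}\,g$ for some function $g$ on $X_{/\FF_\ell}$. Hence $p^kN'\eta_\fl(\bb_\fl)=\log_\ell g(\bc_\fl)$. By \eqref{eq:index}, the class of $g(\bc_\fl)$ modulo $p^k$-th powers is
\[
\{N'\bb_\fl,\bc_\fl\}=\{\kappa N'\varphi_*\bd_\fl,\varphi_*\bc_\fl\}=\{N'P,P\}^{\kappa I^2}.
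\]
The map $p^{n-k}\log_\ell$ embeds $\FF_\ell^\times/(\FF_\ell^\times)^{p^k}$ in $W$. Let $\omega$ be the image of $\{N'P,P\}$. It has order $p^k$, because the pairing is perfect and $P$ generates $E(\FF_\ell)\otimes\ZZ_p\cong\ZZ/p^k$. It is the same for both $\fl$, because $P$ is rational over $\QQ$. Finally, $p^n$ kills $\log_\ell A(\bb)$. Therefore
\[
p^nN'h(\bb)=-2e\kappa I^2\,\omega\ne0 .
\]
As $\ell+1$ is prime to $p$, this proves (ii).
\end{proof}

\subsection{Comparison of the two forms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The numbers $e$, $\kappa$ and $I$ do not depend on $k$. Take any $k$ with $p^k\nmid e\kappa I^2$, and consider the rational form of level $N\ell$
\[
g=(U-1)^3(U-\ell)H-e\,(U+1)(U-\ell)U^2B .
\]
By Lemma~\ref{lem:rays} and Propositions~\ref{prop:an} and \ref{prop:geom}(i), we have $a_m(g)\in\ZZ_{(p)}$ for all $m\in\cM$.

In the quadratic ring $\ZZ[U]/(U^2-a_\ell(f)U+\ell)$, the elements $U-1$ and $U-\ell$ have norms $\#E(\FF_\ell)$ and $\ell\,\#E(\FF_\ell)$. So there is a polynomial $\pi\in\ZZ[U]$ such that $\pi\cdot(U-1)^3(U-\ell)=\ell\,\#E(\FF_\ell)^4$ in this ring. Lemma~\ref{lem:Lambda}(i) gives $\Lambda(\pi g)=0$ in $W$. By Lemma~\ref{lem:Lambda}(ii), this means that
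\[
\ell\,\#E(\FF_\ell)^4\,\Lambda(H)=e\,\Lambda\bigl(\pi\cdot(U+1)(U-\ell)U^2B\bigr)\quad\text{in }W.
\]
The left side has order greater than $p^{n-4k}$, by Proposition~\ref{prop:geom}(ii). After multiplication by $C_0$, the right side lies in $\ZZ\delta$, by Proposition~\ref{prop:an}. The theorem follows with $C=4k+\ord_p(C_0)$.
\end{proof}

\end{document}
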